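\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{array}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\newcommand{\tmax}{\theta_{\max}}

\begin{document}

\begin{center}
\Large
\textbf{A short construction of a compact non-convex\\ ancient curve shortening flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\small
\textsc{Abstract.}
A short proof is given that the curve shortening flow has a compact, embedded, non-convex ancient solution asymptotic to the Yin-Yang spiral. It rests on the maximum principle for one angle function and on the rate of loss of area. No model for the tip is needed.
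\end{center}

\section{Introduction}

Ancient solutions of the curve shortening flow are rigid when they are convex, and are much less understood when they are not. Two basic examples go back to Mullins \cite{Mu}: the translating Grim Reaper and the rotating Yin-Yang spiral. The table summarizes what is known about embedded ancient solutions.

\begin{center}
\begin{tabular}{|c|c|m{9.5cm}|}\hline
\textbf{Compact} & \textbf{Convex} & \textbf{Known results} \\\hline
Yes & Yes & Only circles and Angenent ovals occur \cite{DHS}. \\\hline
No & Yes & Only lines and Grim Reapers occur \cite{BLT}. \\\hline
No & No & There are many examples, among them spiralling solitons \cite{Ha} and chains of Grim Reapers \cite{AY}. \\\hline
Yes & No & Existence was proved independently by Charyyev \cite{Ch} and by Zhang, Olson, Khan and Angenent \cite{ZOKA}. Every example has infinite entropy \cite{CSSZ}. \\\hline
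\end{tabular}
\end{center}

This paper gives a simpler proof of the existence result in the last row. Let $Y\subset\mathbb C$ be the Yin-Yang curve, normalized so that $e^{it}Y$ is a curve shortening flow. Let $D$ be the spiral corridor on one side of $Y$, let $\theta$ be the continuous polar angle on $D$, and put $D_\sigma=D\cap\{\theta<\sigma\}$. Precise definitions are in Section~\ref{YY}.

\begin{maintheorem}
There is a curve shortening flow $\{\gamma_t\}_{t<0}$ of smooth closed embedded curves with the following properties.
\begin{enumerate}[\rm(a)]
\item As $t\to-\infty$, the curves $e^{-it}\gamma_t$ converge to $Y$ smoothly on compact sets, with multiplicity one. In particular, $\gamma_t$ is non-convex for all sufficiently negative $t$.
\item For a constant $C$ and all sufficiently negative $t$, the region $\Omega_t$ enclosed by $e^{-it}\gamma_t$ satisfies
\[
\Omega_t\subset D_{2|t|+C},\qquad \Area\bigl(\Omega_t\,\triangle\, D_{2|t|}\bigr)\le C/|t| .
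\]
\end{enumerate}
\end{maintheorem}

Part (a) is the main theorem of \cite{Ch}, with the mode of convergence made explicit. Part (b) contains the main theorem of \cite{ZOKA}, where the area bound is $C_\delta|t|^{-1+\delta}$ for every $\delta>0$.

\medskip

The strategy is as follows. The solution is a limit of flows that start, at earlier and earlier times, from a smoothed truncation of the corridor. If $\psi$ is the tangent angle of any curve shortening flow $X$, then
\[
h=\psi-\tfrac12|X|^2-t
\]
solves the linear heat equation on the curve, and $h$ vanishes on the Yin-Yang solution. A curve in the corridor that encloses area $2\pi|t|$ must reach out to $\theta\approx2|t|$. Cutting the curve at its tip and applying the maximum principle shows that $h$ is very small behind that angle. The derivative $h_s$ is the normal speed in the rotating frame, so almost no area is lost behind that angle. Hence almost no area lies beyond it. This bounds the length, which is enough for compactness.

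\medskip

Both earlier proofs work with a Grim Reaper cap. In \cite{Ch}, a barrier for the bulk of the curve and the stability of the cap are established together, using a blow-up argument and the classification in \cite{BLT}. In \cite{ZOKA}, a corrected Grim Reaper is matched to an expansion of $Y$, which gives an approximate solution with integrable error. True solutions are then compared with it by area.

By comparison, the present argument needs no cap, no approximate solution, no blow-up and no classification theorem. Accordingly, it does not identify the shape of the tip, which is an intermediate result in \cite{Ch}.

Several ingredients are borrowed. Both papers take a limit of old solutions inside the corridor. The description of $Y$ as an integral curve, the definition of the tip, and the idea of a rapidly decaying barrier are taken from \cite{Ch}. The comparison with $D_{2|t|}$ by area is taken from \cite{ZOKA}. The heat equations for $\psi$ and $|X|^2+2t$ are classical. A combination of $\psi$ and swept area that solves the heat equation and is adapted to expanders was used by Neves \cite{Ne} and by Sobnack and Topping \cite{ST}; the function $h$ is an analogue for rotation. That a finger of small area disappears quickly is also a theme of \cite{ST}.

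\medskip

{\bf Organization of the paper.} Section~\ref{YY} proves the facts about $Y$ that are needed. Section~\ref{AC} introduces the approximating flows, and Section~\ref{GS} the barrier for $h$. Section~\ref{MA} states the uniform estimates (Theorem~\ref{est}), deduces the Main Theorem, and then proves the estimates. The Appendix contains a general compactness lemma.

\section{The Yin-Yang solution}\label{YY}

Write $r=|z|$ and $\rho=r^2/2$, so that the area element is $d\rho\,d\theta$. Constants $C$, and those implicit in $O(\cdot)$, are absolute unless a dependence is indicated.

Consider the unit vector field $V(z)=e^{i|z|^2/2}$. An integral curve $F(s)$ of $V$ has tangent angle $\rho$. Its curvature is therefore $\rho_s=\langle iF,iF'\rangle$, which says that $e^{it}F$ moves by curve shortening. Write $\bar FF'=a+ib$, so that $a=\rho_s$ and $b=r^2\theta_s$. Since $F''=iaF'$, every integral curve satisfies
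\begin{equation}\label{ab}
a'=1-ab,\qquad b'=a^2,\qquad a^2+b^2=r^2 .
\end{equation}
From now on $F$ is the integral curve with $F(0)=0$. It is an odd function, and its image is the \textbf{Yin-Yang curve} $Y$.

\begin{lemma}\label{spiral}
The half $\{s>0\}$ of $Y$ has positive curvature. It is a polar graph $\theta=\Theta(\rho)$, $0<\rho<\infty$, where $\Theta'>0$, $\Theta(0+)=0$, and
\[
\rho-\tfrac\pi2<\Theta(\rho)<\rho,\qquad \Theta(\rho)=\rho-\tfrac\pi2+O(1/\rho).
\]
\end{lemma}

\begin{proof}
At $s=0$ one has $a=b=0$, and $a'=1$ at every zero of $a$. Hence $a>0$ for $s>0$, and $b$ is positive and increasing there. So $\rho$ and $\theta$ both increase. Since $a+ib=re^{i(\rho-\theta)}$, one has $0<\rho-\theta<\pi/2$. If $r$ were bounded, then $\theta$ would be bounded, contradicting $\theta_s\ge b(1)/r^2$ for $s\ge1$. Thus $r\to\infty$.

For $s\ge1$, the inequality $a'\le1-b(1)a$ shows that $a$ is bounded. Then $(ab)'=b(1-ab)+a^3$ is negative whenever $ab$ is large, so $ab$ is bounded too. Therefore $\cos(\rho-\theta)=a/r\to0$ and $\sin2(\rho-\theta)=ab/\rho=O(1/\rho)$, which gives the last claim.
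\end{proof}

The other half of $Y$ is the graph $\theta=\Theta(\rho)+\pi$ and has negative curvature. So $Y$ is properly embedded. The \textbf{corridor} is the component of $\mathbb C\setminus Y$ to the left of $Y$, namely
\[
D=\{re^{i\theta}:\ r>0,\ \Theta(\rho)<\theta<\Theta(\rho)+\pi\}.
\]
This formula fixes a smooth branch $\theta>0$ of the polar angle on $D$. Its level sets are radial segments, and
\begin{equation}\label{strip}
\rho-\tfrac\pi2<\theta<\rho+\pi\qquad\text{on }D.
\end{equation}
By Lemma~\ref{spiral}, $\Theta^{-1}(x)=x+\frac\pi2+O(1/x)$ for $x\ge\pi$. Hence $D_\sigma=D\cap\{\theta<\sigma\}$ satisfies
\begin{equation}\label{area}
\Area(D_\sigma)=\int_0^\pi\Theta^{-1}(\sigma-u)\,du=\pi\sigma+O(1/\sigma)\qquad(\sigma\ge2\pi).
\end{equation}

\section{Admissible Curves}\label{AC}

Besides the maximum principle, the following standard results are used.

\begin{enumerate}[(S1)]
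\item A smooth closed embedded curve enclosing area $A$ evolves smoothly for time $A/2\pi$. It stays embedded and loses area at the rate $2\pi$ \cite{GH,Gr}. On compact time intervals its evolution depends continuously on the initial curve in $C^\infty$. It never meets a properly embedded solution from which it is initially disjoint.
\item If the curvature of a closed solution satisfies $|\kappa|\le K$ at time $t_1$, then $|\kappa|\le2K$ for $0<t-t_1\le cK^{-2}$, where $c>0$ is absolute. At these times each derivative of $\kappa$ is bounded in terms of $K$ and $t-t_1$. A graphical solution with bounded slope has interior bounds on all higher derivatives \cite{GH,EH}.
\item Let $w\not\equiv0$ solve a linear parabolic equation $w_t=c_2w_{pp}+c_1w_p+c_0w$ on a circle, with smooth coefficients and $c_2>0$. After the initial time, the number of zeros of $w$ is finite and non-increasing. It drops strictly across any time at which there is a multiple zero \cite{An88}.
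\end{enumerate}

Closed curves are oriented counterclockwise. The function $\kappa-\rho_s$ on a curve is denoted by $h_s$, in agreement with \eqref{heat} below, and $h_s^-=\max(-h_s,0)$.

\begin{lemma}\label{initial}
For every integer $n\ge10$ there is a smooth closed embedded curve $\Gamma\subset D_n$, enclosing a region $\Omega$, such that:
\begin{enumerate}[\rm(i)]
\item $\Area(D_n\setminus\Omega)\le1/n$;
\item $\Gamma\cap\{\theta\le n-1/n\}$ is a proper subarc of $\Gamma$, and on it the unit tangent equals $V$;
\item $\theta$ has exactly two critical points on $\Gamma$, both non-degenerate;
\item $\int_\Gamma h_s^-\,ds\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of $D_n$ consists of an arc of $Y$ and a radial segment, which meet at two convex corners. The segment is directed inward, so $h_s=r>0$ on it. It has $\rho=n$ at an interior point.

Replace $Y$ by the integral curve of $V$ through $i\varepsilon$, which lies in $D$ because integral curves do not meet. Replace the segment by the curve $\theta=n-\varepsilon-\varepsilon(\rho-n)^2$. As $\varepsilon\to0$, these converge smoothly to the original pieces. So for small $\varepsilon$ two arcs of them bound a region with two convex corners, and (i) and (ii) hold with room to spare.

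On the first arc $h_s=0$. By \eqref{ab}, $b'>0$ at every zero of $b=r^2\theta_s$, so the only critical point of $\theta$ on this arc is a non-degenerate minimum. On the second arc $h_s>0$, and the only critical point of $\theta$ is a non-degenerate maximum.

Near the outer corner the curve is a graph $\rho=\min(f_1(\theta),f_2(\theta))$, and near the inner corner it is a graph $\rho=\max(f_1(\theta),f_2(\theta))$, with smooth $f_1,f_2$ crossing transversally. Write these as $\frac12(f_1+f_2)\mp\frac12|f_1-f_2|$. Now replace $|x|$ by a smooth convex function that equals $|x|$ for $|x|\ge\delta$. This creates no critical point of $\theta$. By convexity, the curvature of the two modified arcs is bounded below independently of $\delta$, and their length tends to zero with $\delta$. So (i)--(iv) hold for small $\delta$.
\end{proof}

Put $\tau=\Area(\Omega)/2\pi$. By (i) and \eqref{area},
\begin{equation}\label{tau}
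2\tau=n+O(1/n).
\end{equation}
An \textbf{admissible flow} is the solution $X(p,t)$, $p\in\mathbb R/\mathbb Z$, $-\tau\le t<0$, of $X_t=X_{ss}$ that starts from $e^{-i\tau}\Gamma$. It is viewed in the rotating frame: let $Z=e^{-it}X$, and let $\Omega_t$ be the region enclosed by $Z(\cdot,t)$. By (S1),
\[
\overline{\Omega}_t\subset D,\qquad \Area(\Omega_t)=2\pi|t| .
\]
The functions $r,\rho,\theta$ are always evaluated at $Z$.

Define the angles $h$ and $\alpha$ by
\[
Z_s=e^{ih}V(Z),\qquad \alpha=h+\rho-\theta,\qquad\text{so that}\qquad r_s=\cos\alpha,\quad r\theta_s=\sin\alpha .
\]
The function $h$ is smooth on $\mathbb R\times[-\tau,0)$ and is determined up to a constant in $2\pi\mathbb Z$. It increases by $2\pi$ over each period. If $X_s=e^{i\psi}$, then $h=\psi-\rho-t$. Since $\psi_t=\kappa_s=\psi_{ss}$ and $\rho_t=\langle X,X_{ss}\rangle=\rho_{ss}-1$,
\begin{equation}\label{heat}
h_t=h_{ss},\qquad h_s=\kappa-\rho_s .
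\end{equation}
The inward normal speed of $Z$ is $\langle Z_t,iZ_s\rangle=\kappa-\langle iZ,iZ_s\rangle=h_s$. So for fixed $\sigma$,
\begin{equation}\label{flux}
\frac{d}{dt}\Area(D_\sigma\setminus\Omega_t)=\int_{\{\theta<\sigma\}}h_s\,ds,\qquad
\frac{d}{dt}\Area(\Omega_t\setminus D_\sigma)=-\int_{\{\theta\ge\sigma\}}h_s\,ds .
\end{equation}
Finally, $(\partial_t-\partial_s^2)\log Z=-i+(Z_s/Z)^2$. The imaginary part of this identity is
\begin{equation}\label{theta}
\theta_t-\theta_{ss}=-1+\frac{2r_s\theta_s}{r}=-1+\frac{\sin2\alpha}{r^2}.
\end{equation}

\begin{lemma}\label{persist}
Properties {\rm(iii)} and {\rm(iv)} hold at all times along an admissible flow. In particular $\int|h_s|\,ds\le2\pi+1$.
\end{lemma}

\begin{proof}
Recall that $\partial_t\partial_s=\partial_s\partial_t+\kappa^2\partial_s$ and $\partial_t\,ds=-\kappa^2ds$. Differentiating \eqref{theta} shows that $\theta_s$ solves an equation as in (S3). It starts with two simple zeros, and it always has at least two zeros. Hence it always has exactly two, and they are simple.

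By \eqref{heat}, $f=h_s$ solves $f_t=f_{ss}+\kappa^2f$. With $\eta=\sqrt{f^2+\delta^2}$,
\[
\frac{d}{dt}\int\eta\,ds=-\int\Bigl(\frac{\delta^2f_s^2}{\eta^3}+\frac{\delta^2\kappa^2}{\eta}\Bigr)ds\le0 .
\]
Letting $\delta\to0$ shows that $\int|h_s|\,ds=2\pi+2\int h_s^-\,ds$ is non-increasing.
\end{proof}

The \textbf{tip} $q(t)$ is the point where $\theta$ attains its maximum $\tmax(t)$. It depends smoothly on $t$ by Lemma~\ref{persist}, and $\tmax$ is decreasing by \eqref{theta}.

\section{Gaussian Supersolution}\label{GS}

Fix a smooth function $G$ with $G(\theta)=0$ for $\theta\le2\pi$ and $G(\theta)=\theta^2/4$ for $\theta\ge3\pi$. On an admissible flow define
\[
\Phi=e^{G(\theta)-t^2},\qquad\text{so that}\qquad C^{-1}e^{\theta^2/4-t^2}\le\Phi\le Ce^{\theta^2/4-t^2}.
\]

\begin{lemma}\label{super}
There is an absolute constant $t_0$ such that $\Phi_t-\Phi_{ss}>0$ wherever $t\le-t_0$ and $\theta\le2|t|$.
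\end{lemma}

\begin{proof}
By the chain rule,
\[
\frac{\Phi_t-\Phi_{ss}}{\Phi}=2|t|+G'(\theta)\,(\theta_t-\theta_{ss})-\bigl(G''(\theta)+G'(\theta)^2\bigr)\theta_s^2 .
\]
This equals $2|t|$ where $\theta\le2\pi$. Where $\theta\ge2\pi$, \eqref{strip} gives $r^2\ge\theta$. There $\theta_s^2\le1/\theta$, and $|\theta_t-\theta_{ss}|\le1+1/\theta$ by \eqref{theta}. So in all cases the right side is at least $2|t|-\frac12\theta-\frac14\theta-C$. For $\theta\le2|t|$ this is at least $\frac12|t|-C$.
\end{proof}

\section{The Main Argument}\label{MA}

\begin{theo}\label{est}
There are absolute constants $t_0$ and $C$ such that every admissible flow satisfies the following for $-\tau\le t\le-t_0$.
\begin{enumerate}[\rm(1)]
\item {\rm(Direction)} $|Z_s-V(Z)|\le Ce^{\theta^2/4-t^2}$ at every point of the curve.
\item {\rm(Area)} $\Area(\Omega_t\,\triangle\,D_{2|t|})\le C/|t|$.
\item {\rm(Position of the tip)} $\tmax(t)\le2|t|+C$.
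\item {\rm(Length)} The length of the curve is at most $C|t|^{5/2}$.
\end{enumerate}
\end{theo}

\begin{proof}[\bf Proof of the Main Theorem]
Take one admissible flow for each $n$. By (3), (4) and \eqref{strip}, Lemma~\ref{compact} of the Appendix applies. So a subsequence converges smoothly to a flow $\{\gamma_t\}_{t<0}$ of closed embedded curves. Estimates (2) and (3) pass to the limit and give (b).

For (a), first consider an admissible flow at a very negative time $t$. The part of $D$ in $\{r<\delta\}$ has area $\pi\delta^2/2$, and for $\delta\le1$ it lies in $D_{2|t|}$. So by (2), $\Omega_t$ contains a point within $C|t|^{-1/2}$ of the origin. Since $0\notin\Omega_t$, so does the curve. Parametrize $Z$ by arclength starting from such a point.

Fix $S$ so large that $m=|F(S)|^2/2\ge10$. On $[-S,S]$ one has $|Z|\le S+1$, so (1) and \eqref{strip} give $|Z_s-V(Z)|\le C_Se^{-t^2}$. Since $F'=V(F)$ and $F(0)=0$, Gronwall's inequality yields
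\begin{equation}\label{C1}
\|Z-F\|_{C^1([-S,S])}\le C_S|t|^{-1/2}.
\end{equation}
Once $|t|$ is large in terms of $S$, the map $Z$ is therefore injective on $[-S,S]$, and by \eqref{strip},
\[
\theta(Z(\pm S))\ge m-2>\theta(Z(0)).
\]
So the unique local minimum of $\theta$ lies on this arc. The rest of the curve then has $\theta\ge m-2$, and hence $\rho\ge m-6$.

These statements are uniform in $n$, so they hold for $e^{-it}\gamma_t$. Since $m\to\infty$ with $S$, the curves $e^{-it}\gamma_t$ converge to $Y$ in $C^1$ on compact sets, with multiplicity one. It follows that the flows $\{e^{-it}\gamma_{t+t'}\}_{|t'|\le1}$ are graphs of bounded slope in a fixed spacetime neighborhood of each point of $Y\times\{0\}$. By (S2) the convergence is smooth. The curvature of $Y$ takes both signs, so the same is true of $\gamma_t$ for all sufficiently negative $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{est}]
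The constant $t_0$ of Lemma~\ref{super} will be enlarged finitely many times.

\medskip
{\bf Step 1: direction.} The region $\Omega_t$ has area $2\pi|t|$ and lies in $D_{\tmax(t)}$. So \eqref{area} gives
\[
\tmax(t)\ge2|t|-C_1/|t|\qquad(t\le-t_0)
\]
for an absolute constant $C_1$. By \eqref{tau}, $C_1$ can be chosen so that also $n-1/n\ge2\tau-C_1/\tau$.

Cut the curve open at the tip. That is, lift $q(t)$ continuously to $\mathbb R$ and consider the strip
\[
\Sigma=\{(p,t):\ q(t)\le p\le q(t)+1,\ -\tau\le t\le-t_0\}.
\]
Normalize $h$ so that, at time $-\tau$, it vanishes on the copy in $\Sigma$ of the arc in Lemma~\ref{initial}(ii). Then $|h|\le2\pi+1$ on the bottom of $\Sigma$, by Lemma~\ref{persist}. On each side of $\Sigma$ one has $\sin\alpha=0$, so $\alpha$ is constant. By \eqref{strip}, $h=\alpha+\theta-\rho$ varies by less than $3\pi/2$ along that side. Thus $|h|\le4\pi$ on the parabolic boundary of $\Sigma$, and by \eqref{heat} on all of $\Sigma$.

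On the set where $\theta\ge2|t|-C_1/|t|$, the function $\Phi$ is bounded below by a positive absolute constant. Choose an absolute $K$ with $K\Phi>4\pi$ there. This set contains both sides of $\Sigma$, and every point of the bottom at which $h\neq0$. So the inequality $|h|<K\Phi$ can first fail only at a point with $\theta<2|t|$ that is not on the parabolic boundary. At such a point one of the functions $w=K\Phi\pm h$ would have $w_t-w_{ss}\le0$, contradicting \eqref{heat} and Lemma~\ref{super}. Hence
\begin{equation}\label{hsmall}
|h|\le Ce^{\theta^2/4-t^2}\qquad\text{on }\Sigma .
\end{equation}
This proves (1), because $|Z_s-V(Z)|\le|h|$.

\medskip
{\bf Step 2: area.} Fix $t\le-t_0$ and put $\sigma=2|t|$. At any time $t'\in[-\tau,t]$, the function $\theta$ first decreases and then increases across $\Sigma$. So $\{\theta<\sigma\}$ is empty or an interval. The integral of $h_s$ over it is a difference of two values of $h$, and by \eqref{hsmall} it is at most $Ce^{t^2-t'^2}$. Initially $\Area(D_\sigma\setminus\Omega_{-\tau})\le C/\tau$, by Lemma~\ref{initial}(i), \eqref{area} and \eqref{tau}. Integrating \eqref{flux} gives
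\[
\Area(D_\sigma\setminus\Omega_t)\le\frac C\tau+C\int_{-\infty}^te^{t^2-t'^2}\,dt'\le\frac C{|t|}.
\]
The areas of $\Omega_t$ and $D_\sigma$ differ by $O(1/|t|)$. Hence $\Area(\Omega_t\setminus D_\sigma)\le C/|t|$ as well, which proves (2).

\medskip
{\bf Step 3: position of the tip.} The claim is that, at any time and for any $\sigma>0$,
\begin{equation}\label{finger}
\tmax\ge\sigma+2\pi\quad\Longrightarrow\quad\int_{\{\theta\ge\sigma\}}h_s\,ds\ge1 .
\end{equation}
If $\theta\ge\sigma$ on the whole curve, the integral is $2\pi$. Otherwise consider the arc on which $\theta$ rises from $\sigma$ to $\tmax$. By \eqref{strip}, $\rho<\sigma+\frac\pi2$ at its start and $\rho>\sigma+\pi$ at its end. So it has an interior point $p_-$ with $r_s>0$. Let $p_+$ be the point after the tip with $\theta(p_+)=\theta(p_-)$.

The region $\Omega_t$ lies to the left of the curve. At the tip this forces the curve to point toward the origin. Only differences of $h$ matter here, so one may take $\alpha=\pi$ at the tip. Since $r\theta_s=\sin\alpha$, one has $0<\alpha<\pi$ where $\theta$ rises and $\pi<\alpha<2\pi$ where it falls. Thus $\alpha(p_-)<\pi/2$ and $\alpha(p_+)>\pi$.

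Moreover, the inward radial direction at $p_-$ points into $\Omega_t$. The radial segment in that direction can leave $\Omega_t$ only at $p_+$, so $\rho(p_+)<\rho(p_-)$. Therefore
\[
h(p_+)-h(p_-)=\alpha(p_+)-\alpha(p_-)+\rho(p_-)-\rho(p_+)>\pi/2 .
\]
The rest of $\{\theta\ge\sigma\}$ contributes at least $-1/2$ to the integral, by Lemma~\ref{persist}. This proves \eqref{finger}.

Now let $t\le-t_0$ and $\sigma=2|t|$. For large $t_0$, (2) gives $\Area(\Omega_t\setminus D_\sigma)<1$. By \eqref{flux} and \eqref{finger}, the inequality $\tmax\ge\sigma+2\pi$ cannot hold throughout $[t,t+1]$. Since $\tmax$ decreases, $\tmax(t+1)<2|t|+2\pi$. This proves (3) at times after $-\tau+1$. At earlier times, (3) follows from $\tmax<n$ and \eqref{tau}.

\medskip
{\bf Step 4: length.} By (3) and \eqref{strip}, $r\le C|t|^{1/2}$ on the curve. By Lemma~\ref{persist}, $\int|\theta_s|\,ds\le2\tmax\le C|t|$. Integrate by parts, and use $|\rho_s|\le r$ and $r|\theta_s|\le1$. The length $L$ satisfies
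\[
L=-\int\langle Z,Z_{ss}\rangle\,ds=\int(h_s+\rho_s)\,r^2\theta_s\,ds\le\int r|h_s|\,ds+\int r^3|\theta_s|\,ds\le C|t|^{5/2}.\qedhere
\]
\end{proof}

\section{Appendix}

That length bounds lead to regularity is well known; compare \cite{La}. The version used above has nothing to do with the Yin-Yang curve, and a proof is included for completeness.

\begin{lemma}\label{compact}
Let $\gamma^n_t$, $-\tau_n\le t<0$, with $\tau_n\to\infty$, be curve shortening flows of closed embedded curves enclosing area $2\pi|t|$. Suppose that for each sufficiently negative $t$, the curves $\gamma_t^n$ lie in a fixed disc and have uniformly bounded length. Then a subsequence converges smoothly, on compact subintervals of $(-\infty,0)$, to a flow of closed embedded curves.
\end{lemma}

\begin{proof}
Fix a sufficiently negative time $T$. Let $L$ be the length, and put $E=\int\kappa^2ds$ and $J=\int\kappa_s^2\,ds$. Since $L'=-E$, there are times $t_n\in[T-2,T-1]$ at which $E\le K$, with $K$ independent of $n$. Since $EL\ge4\pi^2$,
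\[
\max\kappa^2\le E/L+2\sqrt{EJ}\le E^2+2\sqrt{EJ}.
\]
Hence $\int\kappa^4ds\le2E^3+J$. From $\kappa_t=\kappa_{ss}+\kappa^3$ it follows that
\[
E'=-2J+\int\kappa^4ds\le2E^3-J .
\]
With $\delta=\min(\frac12,\frac1{16}K^{-2})$, this gives $E\le2K$ and $\int J\,dt\le2K$ on $[t_n,t_n+\delta]$. So $\max|\kappa|$ is bounded independently of $n$ at some time in that interval. By (S2) and the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on some open interval $I\subset(T-2,T)$. The limit is a flow of closed immersed curves with turning number one.

Fix $t_1\in I$, and let $X(s)$ be the limit curve at that time, parametrized by arclength. Suppose that $X(s_1)=X(s_2)$ for two distinct parameters. The approximating curves are embedded, so the two branches are tangent. In a spacetime neighborhood they are graphs over the common tangent line, and they are ordered because they are limits of disjoint graphs. By the strong maximum principle they coincide near the point at time $t_1$. Thus $X(s_1+s)=X(s_2\pm s)$ for small $s$.

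By the same argument, this identity continues for as long as the two parameters remain distinct. With the minus sign they eventually meet, and there $X'=-X'$, which is impossible. With the plus sign $X$ is a multiple cover, which contradicts the turning number being one. So $X$ is embedded.

The curve $X$ encloses area $2\pi|t_1|$. By (S1), its evolution is smooth and embedded on $[t_1,0)$, and the subsequence converges to it on compact subintervals. Let $T\to-\infty$ and take a diagonal subsequence.
\end{proof}

\end{document}
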